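\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem*{notation}{Notation}
\theoremstyle{plain}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hau}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ceq}{\coloneqq}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tv}{\widetilde v}

\title[Jump sets and nonconstant blow-ups in CC spaces]{Intrinsic rectifiability of jump sets and of nonconstant blow-ups in general Carnot-Carath\'eodory spaces}
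\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the jump set of a locally integrable function is intrinsically countably rectifiable in every locally doubling Carnot-Carath\'eodory space generated by locally Lipschitz vector fields, and that doubling cannot be omitted. For arbitrary smooth H\"ormander vector fields we obtain the same conclusion for the set of all points where a distribution has a nonconstant blow-up, and we stratify this set. The proofs use a Whitney extension theorem valid in every Carnot-Carath\'eodory space.
\end{abstract}

\maketitle

\section{Introduction}

The rectifiability of the jump set is classical for $BV$ functions on $\R^n$ \cite{afp}. Del Nin \cite{delnin} observed that it requires no information on derivatives: for any measurable function, the points at which the blow-up exists and is not constant form a countably $(n-1)$-rectifiable set. De Masi \cite{demasi} extended this to normalized weak blow-ups of Radon measures, and stratified the set according to the translations that preserve the blow-up. Measures with a unique blow-up almost everywhere had been studied by Mattila \cite{mattila}.

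In a Carnot-Carath\'eodory space $(\R^n,X)$ the role of $C^1$ hypersurfaces is played by $C^1_X$-hypersurfaces, the noncritical level sets of continuous functions with continuous horizontal gradient. Don and Vittone \cite{dv} proved the rectifiability of the jump set $\J_u$ of a function of bounded $X$-variation in equiregular spaces, assuming De Giorgi's rectifiability theorem. Verzellesi \cite{verz} has recently established that assumption in all Carnot groups. For functions that are only locally integrable, the best result known to us is due to Di Marco \cite[Theorem 1.1]{dm}: if the vector fields are smooth, linearly independent, bracket generating and equiregular, with homogeneous dimension $Q$, then countably many $C^1_X$-hypersurfaces cover $\hau^{Q-1}$-almost all of $\J_u$.

Our first result replaces these four assumptions by a doubling condition on Lebesgue measure. Here the vector fields are locally Lipschitz, and their distance is only required to be finite and to induce the Euclidean topology (Definition \ref{def_cc}). Since there is no homogeneous dimension, we use the Hausdorff measure $\hau^{-\alpha}$ of codimension $\alpha$ (Definition \ref{def_meas}). In equiregular spaces it is locally comparable to $\hau^{Q-\alpha}$.

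\begin{teo}\label{teo_jump}
Let $\Omega$ be an open subset of a locally doubling Carnot-Carath\'eodory space $(\R^n,X)$ and let $u\in L^1_\loc(\Omega)$.
\begin{enumerate}
\item[(i)] The whole of $\J_u$ is covered by countably many $X$-Lipschitz hypersurfaces, and by countably many compact sets of finite $\hau^{-1}$-measure.
\item[(ii)] For every $\sigma$-finite Borel measure $\mu$ on $\R^n$, countably many $C^1_X$-hypersurfaces cover $\J_u$ up to a $\mu$-negligible set.
\end{enumerate}
In particular, $\J_u$ is countably $X$-rectifiable.
\end{teo}

The theorem applies to every family of smooth H\"ormander vector fields \cite{nsw}, including those of nonconstant rank. For such families we also prove the counterpart of Del Nin's full theorem, and we do so for distributions.

Let $\Sigma_u$ be the set of points $p$ at which suitable multiples of the rescalings of $u$, in privileged coordinates, converge to a nonconstant distribution (Definition \ref{def_blow}). The limit lifts to a free Carnot group, and we let $I_p$ be the group of left translations preserving the lift. We denote by $k_u(p)$ the homogeneous codimension of $I_p$, and by $\ell_u(p)$ the codimension of its first layer. In an equiregular space, $Q-k_u(p)$ is the homogeneous dimension of the invariance group of the blow-up in the tangent group at $p$.

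\begin{teo}\label{teo_blow}
Let $X$ be any finite family of smooth H\"ormander vector fields on $\R^n$, and let $u$ be a distribution on an open set $\Omega$.
\begin{enumerate}
\item[(i)] All the conclusions of Theorem \ref{teo_jump} hold for $\Sigma_u$. In particular, $\Sigma_u$ is countably $X$-rectifiable.
\item[(ii)] For every $\ell\ge1$ and every $\sigma$-finite Borel measure $\mu$, countably many $C^1_X$-submanifolds of codimension $\ell$ cover $\{p\in\Sigma_u:\ell_u(p)\ge \ell\}$ up to a $\mu$-negligible set.
\item[(iii)] $\hau^{-\alpha}(\{p\in\Sigma_u:k_u(p)\ge k\})=0$ whenever $0\le\alpha<k$.
\item[(iv)] Suppose that $u\in L^1_\loc(\Omega)$, and let $\Sigma_u^*\subset\Sigma_u$ be the set where the rescalings themselves converge in $L^1_\loc$ to a nonconstant function. Then $\J_u\subset\Sigma^*_u$ and
\[
\hau^{-\alpha}(\Sigma_u^*\setminus\J_u)=0\qquad\text{for every }0\le\alpha<2.
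\]
\end{enumerate}
\end{teo}

Thus, outside a set of codimension two, an $L^1_\loc$ blow-up that exists is either a constant or a jump across a vertical hyperplane. To our knowledge, Theorem \ref{teo_blow} is new already in the first Heisenberg group $\mathbb H^1$. Blow-ups in measure of a measurable function $u$ are covered by considering $\arctan u$.

Three natural strengthenings of these results are false. Without doubling, the jump set may be unrectifiable even for smooth vector fields (Proposition \ref{pro_nondoub}). The endpoint $\alpha=k$ fails in (iii): in $\mathbb H^1$, in contrast with the Euclidean stratification of \cite{demasi}, $\Sigma^*_u\setminus\J_u$ need not even be $\sigma$-finite for $\hau^{Q-2}$ (Proposition \ref{pro_heis}). Finally, the set left uncovered by the $C^1_X$-hypersurfaces may be forced to have dimension $Q-1$ (Proposition \ref{pro_null}).

As in \cite{delnin,demasi,dm}, we group together points at which the rescalings behave alike. We show that each of the resulting sets has a horizontal normal at \emph{every} one of its points. This is a pointwise statement, so we never need privileged coordinates to vary continuously with the base point, which they fail to do in the absence of equiregularity. To compare blow-ups at nearby points we work in a free nilpotent group, an idea going back to Rothschild and Stein \cite{rs}.

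The passage to $C^1_X$-hypersurfaces then follows the scheme of \cite{fssc01,dm}, based on the theorems of Lusin, Egorov and Whitney. The required extension theorem is known in Carnot groups \cite{fssc01,fssc03,vp} and, locally, in equiregular spaces \cite[Theorem 1.2]{dm}. We prove it in general, replacing the horizontal coordinates of \cite{dm} with the integral $\Delta_\gamma\in\R^m$ of the control of a subunit path $\gamma$ of duration $T_\gamma$.

\begin{teo}\label{teo_whitney}
Let $E$ be a closed subset of a Carnot-Carath\'eodory space $(\R^n,X)$, and let $f:E\to\R$ and $a:E\to\R^m$ be continuous. There is $F\in C^1_X(\R^n)$ with $F=f$ and $XF=a$ on $E$ if and only if, for every compact $K\subset E$,
\begin{equation}\label{eq_whit}
f(q)-f(p)-\langle a(p),\Delta_\gamma\rangle=o(T_\gamma)\qquad\text{as }T_\gamma\to0,
\end{equation}
uniformly over all subunit paths $\gamma$ in $\R^n$ from a point $p\in K$ to a point $q\in K$.
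\end{teo}

Neither doubling nor H\"ormander's condition is assumed here. The projections of \cite{dm} satisfy $\pi_p(q)=\Delta_\gamma+O(T_\gamma^2)$, so Theorem \ref{teo_whitney} contains the extension theorem of that paper.

Section \ref{sec_prel} contains definitions and preliminary facts. Theorems \ref{teo_whitney}, \ref{teo_jump} and \ref{teo_blow} are proved in Sections \ref{sec_whitney}, \ref{sec_jump} and \ref{sec_blow}, respectively, and the counterexamples are in Section \ref{sec_ex}.

\section{Notation and preliminary results}\label{sec_prel}

\begin{defi}\label{def_cc}
Let $X=(X_1,\dots,X_m)$ be locally Lipschitz vector fields on $\R^n$. We regard $X(p)$ as an $n\times m$ matrix. A \emph{subunit path} is an absolutely continuous curve $\gamma:[0,T]\to\R^n$, with $T\ge0$, together with a measurable \emph{control} $h:[0,T]\to\R^m$ such that $|h|\le1$ and $\gamma'=X(\gamma)h$ a.e. For a continuous $\R^m$-valued function $a$ we put
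\[
T_\gamma\ceq T,\qquad \Delta_\gamma\ceq\int_0^Th\,dt,\qquad \int_\gamma a\ceq\int_0^T\langle a(\gamma),h\rangle\,dt .
\]
The last integral changes sign when the path is reversed. Let $d(p,q)$ be the infimum of $T_\gamma$ over the subunit paths from $p$ to $q$. We call $(\R^n,X)$ a \emph{Carnot-Carath\'eodory space} if $d$ is finite and induces the Euclidean topology.
\end{defi}

\begin{notation}
We write $B(p,r)$ for the open $d$-ball, $N_r(E)$ for the open $r$-neighbourhood of $E$ with respect to $d$, and $|E|$ for Lebesgue measure. Covectors $\xi$ are row vectors. The positive constants $c,C$ may change from line to line.
\end{notation}

Uniformly over short subunit paths issuing from a compact set, we have
\begin{equation}\label{eq_taylor}
\gamma(T_\gamma)-\gamma(0)=X(\gamma(0))\Delta_\gamma+O(T_\gamma^2).
\end{equation}
In particular $|p-q|\le Cd(p,q)$ locally.

\begin{defi}\label{def_meas}
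The space is \emph{locally doubling} if for every compact $K$ there are $C,r_0>0$ such that $|B(p,2r)|\le C|B(p,r)|$ for $p\in K$ and $r\le r_0$. As is usual in metric measure spaces (see \cite{amb} for $\alpha=1$), we set
\[
\hau^{-\alpha}(E)\ceq\lim_{\delta\to0}\inf\Big\{\sum_i r_i^{-\alpha}|B(p_i,r_i)|:\ E\subset\bigcup_iB(p_i,r_i),\ r_i\le\delta\Big\}.
\]
\end{defi}

If the space is locally doubling and $E$ is relatively compact, the balls centered at a maximal $r$-separated subset of $E$ give
\begin{equation}\label{eq_mink}
\hau^{-\alpha}(E)\le C\liminf_{r\to0}r^{-\alpha}|N_r(E)|.
\end{equation}

\begin{defi}
A function $f$ belongs to $C^1_X(\Omega)$ if $f$ and its distributional gradient $Xf=(X_1f,\dots,X_mf)$ are continuous. A \emph{$C^1_X$-submanifold of codimension $\ell$} is a set which, near each of its points, is the zero set of a map $F\in C^1_X(\,\cdot\,;\R^\ell)$ with $XF$ of rank $\ell$. For $\ell=1$ we call it a \emph{$C^1_X$-hypersurface}. An \emph{$X$-Lipschitz hypersurface} is locally the zero set of a $d$-Lipschitz function $f$ with $X_jf\ge c>0$ a.e.\ for some $j$. A set is \emph{countably $X$-rectifiable} if countably many $C^1_X$-hypersurfaces cover it up to an $\hau^{-1}$-negligible set.
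\end{defi}

\begin{defi}[\cite{dv,dm}]\label{def_jump}
Let $u\in L^1_\loc(\Omega)$. A point $p\in\Omega$ belongs to $\J_u$ if there are real numbers $u^+\ne u^-$ and a function $f$ of class $C^1_X$ near $p$, with $f(p)=0$ and $Xf(p)\neq0$, such that, for both signs,
\begin{equation}\label{eq_jump}
\lim_{r\to0}\frac1{|B^\pm(p,r)|}\int_{B^\pm(p,r)}|u-u^\pm|=0,\qquad B^\pm(p,r)\ceq B(p,r)\cap\{\pm f>0\}.
\end{equation}
\end{defi}

The next lemma is standard, and (i) is Friedrichs' commutator lemma; compare \cite{fssc96,gn}. We write $f_\ve=f*\varrho_\ve$ for the usual mollification.

\begin{lem}\label{lem_calc}
Let $f$ be continuous on an open set $\Omega$.
\begin{enumerate}
\item[(i)] If $Xf\in L^\infty_\loc$, then $Xf_\ve-(Xf)_\ve\to0$ locally uniformly.
\item[(ii)] If $\Phi_t$ is the local flow of a locally Lipschitz vector field $Z$, then $(f\circ\Phi_t-f)/t\to Zf$ in distributions.
\item[(iii)] If $f\in C^1_X(\Omega)$, then $f(\gamma(T_\gamma))-f(\gamma(0))=\int_\gamma Xf$ for every subunit path $\gamma$ in $\Omega$.
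\item[(iv)] If $f\in C^1_X(\Omega)$ and $p\in\Omega$, there is a covector $\xi$ such that $\xi X(p)=Xf(p)$ and $f(q)-f(p)=\xi(q-p)+o(d(p,q))$ as $q\to p$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), write
\[
X_jf_\ve(x)-(X_jf)_\ve(x)=\int(f(y)-f(x))\operatorname{div}_y\big[(X_j(y)-X_j(x))\varrho_\ve(x-y)\big]\,dy.
\]
The divergence is bounded in $L^1$ and supported in $\{|y-x|\le\ve\}$, and (i) follows.

For (ii), the pairing of $(f\circ\Phi_t-f)/t$ with a test function $\vp$ is the integral of $f$ against $(\vp\circ\Phi_{-t}\det D\Phi_{-t}-\vp)/t$. These functions are uniformly bounded and supported in a fixed compact set. Hence (ii), which is clear for smooth $f$, follows by uniform approximation.

Statement (iii) holds for $f_\ve$, and passes to the limit by (i). Applied to the constant path at $p$ with a constant control in $\ker X(p)$, it shows that $Xf(p)$ is orthogonal to $\ker X(p)$. Thus $Xf(p)=\xi X(p)$ for some $\xi$, and (iv) follows from (iii) applied to $f(x)-\xi x$.
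\end{proof}

In the rest of this section the vector fields are smooth and satisfy H\"ormander's condition. Then $(\R^n,X)$ is a locally doubling Carnot-Carath\'eodory space, by Chow's theorem and \cite{nsw}. The \emph{step at $p$} is the least $s$ such that the brackets of length at most $s$ span $\R^n$ at $p$.

We recall the following from \cite{bel} (see also \cite[Chapter 2]{jean}). Every point $p$, regular or not, is the center of a smooth chart $z$ of \emph{privileged coordinates}, with integer weights $1=w_1\le\dots\le w_n$, where $w_n$ is the step at $p$. The rescaled charts $z^r\ceq(r^{-w_1}z_1,\dots,r^{-w_n}z_n)$ have two properties.
\begin{enumerate}
\item[(P1)] As $r\to0$, the fields $X_j^r\ceq r(z^r)_*X_j$ converge in $C^\infty_\loc(\R^n)$ to fields $\widehat X_j$. These generate a Lie algebra of complete vector fields, nilpotent of step $w_n$, which spans $\R^n$ at every point.
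\item[(P2)] For small $r$ one has $[-c,c]^n\subset z^r(B(p,r))\subset[-C,C]^n$, with $c,C$ independent of $r$.
\end{enumerate}
Here and below, convergence is understood for objects defined on open sets that exhaust the space. Pull-backs of distributions by submersions are written as compositions. If $T_i\to T$ in distributions and $\Psi_i\to\Psi$ in $C^\infty_\loc$, with $\Psi$ a submersion, then
\begin{equation}\label{eq_pull}
T_i\circ\Psi_i\to T\circ\Psi.
\end{equation}
Indeed, the integrals of a test function along the fibres of $\Psi_i$ converge in $C^\infty_c$, and the Banach--Steinhaus theorem applies.

\begin{defi}
Fix $s\ge1$. Let $\G=V_1\oplus\dots\oplus V_s$, with $V_1=\R^m$, be the free Carnot group of step $s$, identified with its Lie algebra. We denote its dilations by $\delta_r$, its left translations by $L_g$, and the $V_1$-component of $g$ by $g_H$. We use its left-invariant Carnot-Carath\'eodory distance, and $\BB_R$ is the closed ball of radius $R$ about the identity. Substituting $X_j$ for the $j$-th generator in brackets of length at most $s$ defines a linear map $g\mapsto X_g$. We set
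\[
F_{p,r}(g)\ceq\exp(X_{\delta_rg})(p).
\]
If the step at $p$ is at most $s$, we also set $\Pi(g)\ceq\exp(\widehat X_g)(0)$, with $\widehat X$ as in (P1).
\end{defi}

\begin{lem}\label{lem_free}
Assume that the step at $p$ is at most $s$.
\begin{enumerate}
\item[(i)] $\Pi:\G\to\R^n$ is a surjective submersion, whose fibres are the cosets $H_pg$ of a closed subgroup $H_p$. It sends the $j$-th left-invariant generator to $\widehat X_j$.
\item[(ii)] $z^r\circ F_{p,r}\to\Pi$ in $C^\infty_\loc$, and there is $R$ such that $B(p,2r)\subset F_{p,r}(\BB_R)$ for small $r$.
\item[(iii)] $F_{p,r}(g)=p+rX(p)g_H+O(r^2)$, locally uniformly in $g$.
\item[(iv)] If $r_i\to0$, $g_i\to g$ and $q_i=F_{p,r_i}(g_i)$, then $F_{q_i,r_i}=F_{p,r_i}\circ\Psi_i$, where $\Psi_i\to L_g$ in $C^\infty_\loc$.
\end{enumerate}
\end{lem}

\begin{proof}
By (P1), $g\mapsto\widehat X_g$ is a Lie algebra homomorphism and integrates to a transitive right action of $\G$ on $\R^n$. Since $\Pi$ is the orbit map of $0$, we get (i).

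We have $z^r(F_{p,r}(g))=\exp(X^r_g)(0)$, so the convergence in (ii) follows from (P1). By (i) and the implicit function theorem, every compact subset of $\R^n$ lies in $z^r(F_{p,r}(\BB_R))$ for some $R$ and all small $r$. Together with (P2), this completes (ii). Statement (iii) is immediate.

For (iv), consider $F_{F_{p,r}(g),r}(g')$ and $F_{p,r}(gg')$. For $g,g'$ in a bounded set, both are smooth functions of $(r,g,g')$ near $r=0$. By the Baker--Campbell--Hausdorff formula their Taylor expansions in $r$ agree up to order $s$. Their difference is therefore $r^{s+1}Y(r,g,g')$, with $Y$ smooth. Since $F_{p,1}$ is a submersion at the origin, there is a smooth matrix-valued function $M$, defined near the origin of $\G\times\R^n$, such that $F_{p,1}(g+M(g,y)y)=F_{p,1}(g)+y$. Hence
\[
F_{F_{p,r}(g),r}(g')=F_{p,r}\Big(gg'+r^{s+1}\delta_{1/r}\big[M(\delta_r(gg'),r^{s+1}Y)Y\big]\Big).
\]
Since $r^{s+1}\delta_{1/r}=O(r)$, the correction to $gg'$ tends to $0$ with all its derivatives.
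\end{proof}

\begin{defi}\label{def_blow}
Let $u$ be a distribution on $\Omega$. A point $p\in\Omega$ belongs to $\Sigma_u$ if, for some privileged chart $z$ at $p$ and some real numbers $c_r\neq0$,
\[
c_r\,u\circ(z^r)^{-1}\to v\qquad\text{in distributions as }r\to0,
\]
where $v$ is not constant. We write $p\in\Sigma_u^*$ if $u\in L^1_\loc$ and this holds in $L^1_\loc$ with $c_r=1$. For $s$ at least the step at $p$, put
\[
u_{p,r}\ceq u\circ F_{p,r},\qquad \tv\ceq v\circ\Pi,\qquad I_p\ceq\{g\in\G:\tv\circ L_g=\tv\}.
\]
The distribution $u_{p,r}$ is defined on the open set where $F_{p,r}$ is a submersion into $\Omega$.
\end{defi}

\begin{lem}\label{lem_inv}
Let $p\in\Sigma_u$.
\begin{enumerate}
\item[(i)] $c_ru_{p,r}\to\tv$. If $r_i\to0$, $g_i\to g$ and $q_i=F_{p,r_i}(g_i)$, then $c_{r_i}u_{q_i,r_i}\to\tv\circ L_g$.
\item[(ii)] $I_p$ is a graded subalgebra containing $H_p$, and $\ker X(p)\subset I_p\cap V_1\ne V_1$.
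\item[(iii)] If $g\notin I_p$, then $\tv$ and $\tv\circ L_g$ are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) follows from \eqref{eq_pull} and Lemma \ref{lem_free}(ii),(iv).

Note that $\tv$ is not constant, because $\Pi$ is a surjective submersion. Since $u_{p,\lambda r}=u_{p,r}\circ\delta_\lambda$, the distribution $\tv\circ\delta_\lambda$ is a nonzero multiple of $\tv$ for every $\lambda>0$. Consequently, if $\tv\circ L_g=c\,\tv$, then $\tv\circ L_{\delta_\lambda g}=c\,\tv$ for every $\lambda>0$. Letting $\lambda\to0$ gives $c=1$. This proves (iii), and shows that the closed subgroup $I_p$ is dilation invariant. It is therefore a graded subalgebra.

It contains $H_p$ by Lemma \ref{lem_free}(i). If $g\in\ker X(p)\subset V_1$, then $F_{p,r}(g)=p$ for all $r$, so $g\in H_p$. Finally, $V_1\subset I_p$ would give $I_p=\G$, and $\tv$ would be constant.
\end{proof}

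We can now define
\[
\ell_u(p)\ceq\dim\frac{V_1}{I_p\cap V_1},\qquad k_u(p)\ceq\sum_{j=1}^sj\dim\frac{V_j}{I_p\cap V_j}.
\]
We have $k_u\ge\ell_u\ge1$. These numbers do not depend on the chart or on the $c_r$, since Lemma \ref{lem_inv}(i) determines $\tv$ up to a factor. They do not depend on $s$ either, because increasing $s$ replaces $I_p$ by its preimage in the larger group.

\section{Scalar Whitney extension theorem}\label{sec_whitney}

Instead of gluing Taylor polynomials, we construct a Lipschitz extension by a formula of McShane type and then smooth it away from $E$. This two-stage strategy is reminiscent of the construction of $C^1$ critical subsolutions by Fathi and Siconolfi \cite{fs}.

\begin{proof}[Proof of Theorem \ref{teo_whitney}]
Necessity follows from Lemma \ref{lem_calc}(iii). For sufficiency we may assume that $E$ is compact and nonempty. Indeed, let $(\psi_i)$ be a locally finite smooth partition of unity with compact supports, and let $F_i$ extend the data on $E\cap\operatorname{spt}\psi_i$. Then $\sum_i\psi_iF_i$ extends the data on $E$, because $\sum_iX\psi_i=0$.

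Extend $a$ to a continuous, compactly supported function on $\R^n$. By \eqref{eq_whit} and the boundedness of $f$ and $a$, there is a bounded, continuous, nondecreasing function $\omega$, vanishing only at $0$, such that
\begin{equation}\label{eq_w1}
\Big|f(q)-f(p)-\int_\gamma a\Big|\le T_\gamma\,\omega(T_\gamma)
\end{equation}
for every subunit path from $p\in E$ to $q\in E$. Put $\rho(x)\ceq d(x,E)$ and $\eta(x)\ceq11\,\omega(11\rho(x))$. The function $\eta$ is bounded and continuous, and vanishes exactly on $E$.

\medskip
\emph{Step 1: Every subunit path $\gamma$ from $p\in E$ to $q\in E$ satisfies}
\begin{equation}\label{eq_w2}
\Big|f(q)-f(p)-\int_\gamma a\Big|\le\int_0^{T_\gamma}\eta(\gamma)\,dt.
\end{equation}
For each $x$, choose a subunit path $\sigma_x$ from a point $\widehat x\in E$ to $x$, of duration at most $2\rho(x)$. Put $G(x)\ceq f(\widehat x)+\int_{\sigma_x}a$, so that $G=f$ on $E$.

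Suppose that $\beta$ joins $x$ to $y$, with $T_\beta\le t$ and $\rho(x)\le2t$. Then $\rho(y)\le3t$. The concatenation of $\sigma_x$, $\beta$ and the reverse of $\sigma_y$ has duration at most $11t$, so \eqref{eq_w1} gives
\begin{equation}\label{eq_w3}
\Big|G(y)-G(x)-\int_\beta a\Big|\le11t\,\omega(11t).
\end{equation}

Now let $T=T_\gamma$ and fix $\tau>0$. Partition $[0,T]$ by setting
\[
t_0\ceq0,\qquad\tau_i\ceq\max\{\rho(\gamma(t_i))/2,\tau\},\qquad t_{i+1}\ceq\min\{t_i+\tau_i,T\},
\]
and apply \eqref{eq_w3} on $[t_i,t_{i+1}]$ with $t=\tau_i$. If $\tau_i>\tau$, then $2\tau_i=\rho(\gamma(t_i))\le T-t_i$. The interval then has length $\tau_i$, and $\rho\circ\gamma\ge\tau_i$ on it. Its error is thus at most $\int_{t_i}^{t_{i+1}}\eta(\gamma)\,dt$. The other intervals number at most $T/\tau+1$, and contribute at most $11(T+\tau)\omega(11\tau)$ in total. Summing and letting $\tau\to0$, we obtain \eqref{eq_w2}.

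\medskip
\emph{Step 2: A Lipschitz extension.} Define
\[
H(x)\ceq\inf\Big\{f(p)+\int_\gamma a+\int_0^{T_\gamma}\eta(\gamma)\,dt\Big\},
\]
the infimum being over all $p\in E$ and all subunit paths $\gamma$ from $p$ to $x$. By \eqref{eq_w2}, $H=f$ on $E$. Concatenating and reversing paths, we see that $H$ is finite and that
\[
\Big|H(y)-H(x)-\int_\gamma a\Big|\le\int_0^{T_\gamma}\eta(\gamma)\,dt
\]
whenever $\gamma$ joins $x$ to $y$. In particular $H$ is $d$-Lipschitz, hence continuous. Apply this inequality to the flow lines of $Z=\sum_jb_jX_j$, for a unit vector $b\in\R^m$. Lemma \ref{lem_calc}(ii) gives $|ZH-\langle a,b\rangle|\le\eta$ in distributions. Letting $b$ range over a countable dense set, we get $|XH-a|\le\eta$ a.e.

\medskip
\emph{Step 3: Smoothing.} Let $(\vp_i)_{i\ge1}$ be a locally finite smooth partition of unity on $\R^n\setminus E$, with compact supports in that set. On $\operatorname{spt}\vp_i$ the function $\eta$ has a positive minimum. By Lemma \ref{lem_calc}(i), some mollification $H_i$ of $H$ therefore satisfies
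\[
|XH_i-a|\le2\eta,\qquad|H_i-H|\le2^{-i},\qquad|H_i-H|\,|X\vp_i|\le2^{-i}\eta\qquad\text{on }\operatorname{spt}\vp_i.
\]
Put $F\ceq H+\sum_i\vp_i(H_i-H)$. The series converges uniformly, so $F$ is continuous, and $F=f$ on $E$. The horizontal gradient of the $i$-th term is bounded by $(3\vp_i+2^{-i})\eta$. Passing to the limit in distributions, we find
\[
|XF-a|\le5\eta\qquad\text{a.e.\ in }\R^n.
\]
On $\R^n\setminus E$ the function $F=\sum_i\vp_iH_i$ is smooth, so there $XF$ is continuous and the inequality holds everywhere. Since $\eta$ is continuous and vanishes on $E$, the gradient $XF$ has a continuous representative that equals $a$ on $E$.
\end{proof}

\section{Intrinsic rectifiability of the jump set}\label{sec_jump}

Both rectifiability theorems will follow from one criterion. For $p\in E\subset\R^n$, consider the linear space of \emph{horizontal normals}
\[
\Nor(E,p)\ceq\{\xi X(p):\ \xi(q-p)=o(d(p,q))\text{ as }E\ni q\to p\}\subset\R^m.
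\]

\begin{pro}\label{pro_crit}
Let $E$ be any subset of a Carnot-Carath\'eodory space, and let $\ell\ge1$. Assume that $\dim\Nor(E,p)\ge\ell$ for every $p\in E$.
\begin{enumerate}
\item[(i)] $E$ is a countable union of relatively compact sets $E'$, each contained in an $X$-Lipschitz hypersurface and satisfying $|N_r(E')|=O(r)$ as $r\to0$.
\item[(ii)] For every $\sigma$-finite Borel measure $\mu$, countably many $C^1_X$-submanifolds of codimension $\ell$ cover $E$ up to a $\mu$-negligible set.
\item[(iii)] If the space is locally doubling, then $\hau^{-1}(\overline{E'})<\infty$ for the sets in (i), and $E$ is countably $X$-rectifiable.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Let $p\in E$. There are an index $j$ and a covector $\xi_0$ with $\xi_0X_j(p)=3$ and $\xi_0(q-p)=o(d(p,q))$ on $E$. Recall that $|q-p|\le Cd(p,q)$ near $p$. We can thus find a rational covector $\xi$ close to $\xi_0$, and a Euclidean ball $V\ni p$ with rational center and radius, such that
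\[
\xi X_j\ge2\ \text{ on }2V,\qquad|\xi(q-p)|\le d(p,q)\ \text{ for }q\in E\cap V.
\]
Let $E'\subset V$ be the set of points $p$ that share a given triple $(j,\xi,V)$. Then $\xi$ is $1$-Lipschitz on $E'$, so the locally $d$-Lipschitz function
\[
f(x)\ceq\xi x-\inf_{q\in E'}\big(\xi q+d(q,x)\big)
\]
vanishes on $E'$. The infimum is $1$-Lipschitz in $x$. Hence the flow $\Phi_t$ of $X_j$ satisfies $f(\Phi_t(x))-f(x)\ge t$ for $t\ge0$, as long as it stays in $2V$. By Lemma \ref{lem_calc}(ii), $\{f=0\}\cap2V$ is an $X$-Lipschitz hypersurface.

There are $L,t_0>0$ such that, for small $r$, we have $|f|\le Lr$ on $N_r(E')$, and the maps $\Phi_t$ with $0\le t\le t_0$ are uniformly bi-Lipschitz from $N_r(E')$ into $2V$. The sets $\Phi_{3Lri}(N_r(E'))$, for integers $0\le i\le t_0/(3Lr)$, are pairwise disjoint by the monotonicity of $f$. Each has measure at least $c|N_r(E')|$. Therefore $|N_r(E')|\le Cr$.

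(ii) Replacing $\mu$ by an equivalent measure, we may assume that it is finite. For $p\in\overline E$ and an $\ell\times n$ matrix $\xi$, let
\[
e_j(p,\xi)\ceq\sup\Big\{\frac{|\xi(q-p)|}{d(p,q)}:\ q\in\overline E,\ 0<d(p,q)<\frac1j\Big\},
\]
with $\sup\emptyset=0$. These functions are lower semicontinuous, so
\[
\mathcal R\ceq\{(p,\xi):\ p\in\overline E,\ \operatorname{rank}\xi X(p)=\ell,\ \lim_je_j(p,\xi)=0\}
\]
is a Borel set. Its projection $E^*$ to $\R^n$ contains $E$. By the Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{kechris}, $E^*$ is $\mu$-measurable and there is a $\mu$-measurable map $p\mapsto\xi(p)$ on $E^*$ whose graph lies in $\mathcal R$.

By the theorems of Lusin and Egorov, $\mu$-almost all of $E^*$ is covered by countably many compact sets $K\subset E^*$ on which $\xi$ is continuous and $e_j(p,\xi(p))\to0$ uniformly. Put $a(p)\ceq\xi(p)X(p)$. For subunit paths from $p\in K$ to $q\in K$, \eqref{eq_taylor} gives
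\[
a(p)\Delta_\gamma=\xi(p)(q-p)+O(T_\gamma^2)=o(T_\gamma)
\]
uniformly. Apply Theorem \ref{teo_whitney} to $f=0$ and to each row of $a$. We obtain $F\in C^1_X(\R^n;\R^\ell)$ with $F=0$ and $XF=a$ on $K$. The set $\{F=0,\ \operatorname{rank}XF=\ell\}$ is a $C^1_X$-submanifold containing $K$.

(iii) Since $N_r(\overline{E'})=N_r(E')$, finiteness follows from (i) and \eqref{eq_mink}. Now apply (ii), with $\ell=1$, to the restriction of $\hau^{-1}$ to the union of the sets $\overline{E'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_jump}]
For balls relatively compact in $\Omega$, let
\[
\osc(q,r)\ceq\inf_{t\in\R}\frac1{|B(q,r)|}\int_{B(q,r)}|u-t|.
\]
Let $E_j$ be the set of points $q\in\J_u$ such that $\osc(q,r)$ is defined and at least $1/j$ for all $r<1/j$. By Proposition \ref{pro_crit}, it suffices to show that the sets $E_j$ cover $\J_u$ and that $\Nor(E_j,p)\ne\{0\}$ for every $p\in E_j$.

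Let $p\in\J_u$, and let $f$ be as in Definition \ref{def_jump}, normalized so that $|Xf(p)|=1$. By Lemma \ref{lem_calc}(iii), $f$ is $2$-Lipschitz near $p$. Starting from $p$, follow the constant control $\pm Xf(p)$ for time $r/2$. For small $r$ we reach a point $p^\pm$ with $\pm f(p^\pm)\ge r/4$, so that $B(p^\pm,r/8)\subset B^\pm(p,r)$. Doubling gives
\begin{equation}\label{eq_half}
|B^\pm(p,r)|\ge c|B(p,r)|.
\end{equation}
Together with \eqref{eq_jump}, this yields $\liminf_{r\to0}\osc(p,r)\ge c|u^+-u^-|>0$. Hence $p$ belongs to some $E_j$.

Now let $p\in E_j$. We claim that $f(q)=o(d(p,q))$ as $E_j\ni q\to p$. Otherwise there are $\theta\in(0,1)$ and points $q_i\in E_j$ with $0<r_i\ceq d(p,q_i)\to0$ and, say, $f(q_i)\ge2\theta r_i$. Then $B(q_i,\theta r_i)\subset B^+(p,2r_i)$, and the two sets have comparable measures by doubling. So \eqref{eq_jump} gives $\osc(q_i,\theta r_i)\to0$, contradicting $q_i\in E_j$. The claim and Lemma \ref{lem_calc}(iv) show that $Xf(p)\in\Nor(E_j,p)$.
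\end{proof}

\section{Intrinsic rectifiability and stratification of the blow-up set}\label{sec_blow}

Throughout this section $X$ and $u$ are as in Theorem \ref{teo_blow}. We fix $s$, and denote by $\Sigma$ the set of points of $\Sigma_u$ at which the step is at most $s$. Since $s$ ranges over a countable set, it is enough to study $\Sigma$. We say that $E\subset\Sigma$ is \emph{adapted} if, for every $p\in E$,
\begin{equation}\label{eq_adapt}
r_i\to0,\quad g_i\to g,\quad F_{p,r_i}(g_i)\in E\qquad\Longrightarrow\qquad g\in I_p.
\end{equation}
Subsets of adapted sets are adapted.

The next lemma is the main step. We classify points by the signs of finitely many pairings, which makes the normalizing constants $c_r$ irrelevant.

\begin{lem}\label{lem_adapt}
$\Sigma$ is a countable union of adapted sets.
\end{lem}

\begin{proof}
Fix a countable sequentially dense set $\mathcal T\subset C_c^\infty(\G)$. Let $p\in\Sigma$, with lifted blow-up $\tv$, and consider the compact set
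\[
S_p\ceq\{g\in\BB_1:\dist(g,I_p)=1\}.
\]
If $g\in S_p$, Lemma \ref{lem_inv}(iii) provides $\vp,\vp'\in\mathcal T$ such that
\begin{equation}\label{eq_sign}
\langle\tv,\vp\rangle>0,\qquad\langle\tv,\vp'\rangle>0,\qquad\langle\tv\circ L_g,\vp\rangle\langle\tv\circ L_g,\vp'\rangle<0.
\end{equation}
These conditions are open in $g$. Hence there is a finite set $\mathcal F\subset\mathcal T$, on which $\tv$ is positive, such that every $g\in S_p$ satisfies \eqref{eq_sign} for some $\vp,\vp'\in\mathcal F$. By Lemma \ref{lem_inv}(i), there is an integer $j$ such that the following pairings are defined and
\begin{equation}\label{eq_sign2}
\langle u_{p,r},\vp\rangle\langle u_{p,r},\vp'\rangle>0\qquad\text{for all }\vp,\vp'\in\mathcal F\text{ and }0<r<1/j.
\end{equation}
Choose one such pair $(\mathcal F,j)$ for each $p$. There are countably many pairs, and we show that the set $E$ of points with a given pair is adapted.

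Let $p\in E$ and $q_i=F_{p,r_i}(g_i)\in E$, with $r_i\to0$ and $g_i\to g$. Suppose that $g\notin I_p$. Replacing $(r_i,g_i)$ by $(r_i/\lambda,\delta_\lambda g_i)$ leaves $q_i$ unchanged, so we may assume that $\dist(g,I_p)=1$. Let $g_0\in I_p$ be a point nearest to $g$. Then $g'\ceq g_0^{-1}g$ belongs to $S_p$, and $\tv\circ L_{g}=\tv\circ L_{g'}$. By Lemma \ref{lem_inv}(i),
\[
c_{r_i}u_{q_i,r_i}\to\tv\circ L_{g'},
\]
where the $c_r$ are the constants at $p$. Since \eqref{eq_sign2} holds at each $q_i$, we obtain $\langle\tv\circ L_{g'},\vp\rangle\langle\tv\circ L_{g'},\vp'\rangle\ge0$ for all $\vp,\vp'\in\mathcal F$. This contradicts the choice of $\mathcal F$ at $p$.
\end{proof}

\begin{lem}\label{lem_nor}
If $E$ is adapted and $p\in E$, then $\dim\Nor(E,p)\ge\ell_u(p)$.
\end{lem}

\begin{proof}
Let $\nu\in V_1$ be orthogonal to $I_p\cap V_1$. Since $\ker X(p)\subset I_p$, we can write $\nu=\xi X(p)$. Let $q_i\in E$ with $0<r_i\ceq d(p,q_i)\to0$. By Lemma \ref{lem_free}(ii), $q_i=F_{p,r_i}(g_i)$ with $g_i\in\BB_R$. Along a subsequence $g_i\to g$, and $g\in I_p$ by \eqref{eq_adapt}. As $I_p$ is graded, $g_H\in I_p\cap V_1$. By Lemma \ref{lem_free}(iii),
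\[
\frac{\xi(q_i-p)}{r_i}\longrightarrow\langle\nu,g_H\rangle=0.
\]
Hence $\nu\in\Nor(E,p)$.
\end{proof}

\begin{lem}\label{lem_dim}
If $E$ is adapted and $k_u\ge k$ on $E$, then $\hau^{-\alpha}(E)=0$ for $0\le\alpha<k$.
\end{lem}

\begin{proof}
\emph{Step 1: For every $p\in E$ there is $C_p$ such that, for all $\ve\in(0,1)$,}
\begin{equation}\label{eq_dens}
\limsup_{r\to0}\frac{|B(p,r)\cap N_{\ve r}(E)|}{|B(p,r)|}\le C_p\,\ve^k.
\end{equation}
In this step the constants depend on $p$ but not on $\ve$. By (P2), it suffices to prove that $\limsup_{r\to0}|A_r|\le C\ve^k$, where
\[
A_r\ceq z^r\big(B(p,r)\cap N_{\ve r}(E)\big)
\]
lies in a fixed compact cube $K$.

Let $W_\ve\ceq\{g\in\G:\dist(g,I_p)\le\ve\}$. Since $H_p\subset I_p$, this closed set is a union of fibres of $\Pi$. Thus $Z_\ve\ceq\Pi(W_\ve)\cap K$ is compact, and $\Pi^{-1}(Z_\ve)\subset W_\ve$.

We claim that if $r_i\to0$ and $A_{r_i}\ni y_i\to y$, then $y\in Z_\ve$. Indeed, $(z^{r_i})^{-1}(y_i)$ is reached from some $q_i\in E\cap B(p,2r_i)$ by a subunit path of duration less than $\ve r_i$. As before, along a subsequence we have $q_i=F_{p,r_i}(g_i)$ with $g_i\to g\in I_p$, and so $z^{r_i}(q_i)\to\Pi(g)$. After rescaling, the paths are $X^{r_i}$-subunit and have duration at most $\ve$. By (P2) they stay in a fixed compact set. By (P1), the Arzel\`a--Ascoli theorem and weak compactness of the controls, a subsequence converges to an $\widehat X$-subunit path from $\Pi(g)$ to $y$, of duration at most $\ve$. By Lemma \ref{lem_free}(i), this is the image under $\Pi$ of the path in $\G$ that starts at $g$ and has the same control. The latter ends in $W_\ve$, which proves the claim.

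It follows that $\limsup_{r\to0}|A_r|\le|Z_\ve|$. Cover $K$ by finitely many open sets over which the submersion $\Pi$ restricts to a product projection. Fubini's theorem then gives $R'$ and $C$ such that
\[
|Z_\ve|\le C|\Pi^{-1}(Z_\ve)\cap\BB_{R'}|\le C|W_\ve\cap\BB_{R'}|.
\]
Let $Q_\G$ be the homogeneous dimension of $\G$. The Haar measure of $I_p$ is homogeneous of degree $Q_\G-k_u(p)$. Hence $I_p\cap\BB_{R'+1}$ is covered by $C\ve^{k_u(p)-Q_\G}$ balls of radius $\ve$. The doubled balls cover $W_\ve\cap\BB_{R'}$, which thus has measure at most $C\ve^{k_u(p)}\le C\ve^k$.

\medskip
\emph{Step 2: Iteration.} Fix $\beta\in(\alpha,k)$. By \eqref{eq_dens} and doubling, $E$ is a countable union of relatively compact sets $E'$, each admitting $\ve\in(0,1)$ and $r_0>0$ such that
\[
|B(p,2r)\cap N_{\ve r}(E')|\le\ve^\beta|B(p,r/2)|\qquad\text{for }p\in E',\ r\le r_0.
\]
Let $\{p_i\}$ be a maximal $r$-separated subset of $E'$. The balls $B(p_i,2r)$ cover $N_{\ve r}(E')$, while the balls $B(p_i,r/2)$ are disjoint and contained in $N_r(E')$. Therefore
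\[
|N_{\ve r}(E')|\le\ve^\beta|N_r(E')|\qquad\text{for }r\le r_0.
\]
Iterating, we get $|N_r(E')|=O(r^\beta)$, and \eqref{eq_mink} gives $\hau^{-\alpha}(E')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_blow}]
Since $\ell_u\ge1$, statements (i) and (ii) follow from Lemmata \ref{lem_adapt} and \ref{lem_nor} and Proposition \ref{pro_crit}. Statement (iii) follows from Lemmata \ref{lem_adapt} and \ref{lem_dim}.

For (iv), let $f$ be of class $C^1_X$ near $p$, with $f(p)=0$ and $\nu\ceq Xf(p)\ne0$. By Lemma \ref{lem_calc}(iv) and (P2), the functions $r^{-1}f\circ(z^r)^{-1}$ converge locally uniformly to a linear function $\widehat f$ of the coordinates of weight one. By Lemma \ref{lem_free}(ii),(iii), we have $\widehat f(\Pi(g))=\langle\nu,g_H\rangle$, and in particular $\widehat f\ne0$. The set $\{f=0\}$ is negligible near $p$, since it meets each short integral curve of a suitable $X_j$ at most once. In view of (P2) and \eqref{eq_half}, condition \eqref{eq_jump} is therefore equivalent to
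\begin{equation}\label{eq_equiv}
u\circ(z^r)^{-1}\longrightarrow u^+\mathbf 1_{\{\widehat f>0\}}+u^-\mathbf 1_{\{\widehat f<0\}}\qquad\text{in }L^1_\loc.
\end{equation}
This shows that $\J_u\subset\Sigma^*_u$, and that $k_u=1$ on $\J_u$.

Conversely, let $p\in\Sigma_u^*$ with $k_u(p)=1$. Then $I_p=\{g:\langle\nu,g_H\rangle=0\}$ for some $\nu\ne0$, and $\tv$ depends only on $\langle\nu,g_H\rangle$. Since $c_r=1$, it is also dilation invariant. So it takes two values $u^+\ne u^-$, according to the sign of $\langle\nu,g_H\rangle$. By Lemma \ref{lem_inv}(ii) we can write $\nu=\xi X(p)$. Then \eqref{eq_equiv} holds for $f(x)=\xi(x-p)$, and $p\in\J_u$. Thus $k_u\ge2$ on $\Sigma_u^*\setminus\J_u$, and (iii) completes the proof.
\end{proof}

\section{Sharpness of the results}\label{sec_ex}

We first show that doubling cannot be dropped from Theorem \ref{teo_jump}.

\begin{pro}\label{pro_nondoub}
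There are a Carnot-Carath\'eodory space $(\R^3,X)$, with $X$ smooth, and a characteristic function $u$ such that $\J_u$ is not countably $X$-rectifiable.
\end{pro}

\begin{proof}
\emph{Step 1: Construction.} For $k\ge2$ let $\ve_k\ceq(k\log k)^{-1/2}$, and put
\[
W(t)\ceq\sum_{k\ge2}\ve_k2^{-k}\sin(2^kt),\qquad S_N(t)\ceq\sum_{k=2}^N\ve_k\cos(2^kt).
\]
Then $|S_N|\le C(N/\log N)^{1/2}$. Splitting the series at $k=N$, we also get
\begin{equation}\label{eq_zyg}
|W(t+\tau)-W(t)-S_N(t)\tau|\le C\ve_N2^{-N}\qquad\text{for }|\tau|\le2^{1-N}.
\end{equation}
For $x\in\R^2$ let $b(x)\ceq x_2-W(x_1)$, and let $\Gamma\ceq\{b=0\}$. Since $W$ is H\"older continuous, there are smooth functions $0\le\psi_j\le1$, equal to $1$ on $\{|b|\ge1/j\}$ and to $0$ on $\{|b|\le1/(j+1)\}$, whose derivatives of each order grow polynomially in $j$. The function $\phi\ceq\sum_{j\ge1}e^{-j}\psi_j$ is smooth and comparable to $e^{-1/|b|}$. On $\R^3\ni(x,y)$ take
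\[
X_1=\partial_{x_1},\qquad X_2=\partial_{x_2},\qquad X_3=\phi(x)\partial_y,\qquad u=\mathbf 1_{\{b>0\}}.
\]
Since $\phi>0$ on a dense set, the distance is finite and induces the Euclidean topology.

Given $x\in\Gamma$ and $2^{-N-1}<r\le2^{-N}$, put
\[
\Lambda\ceq(1+S_N(x_1)^2)^{1/2},\qquad\kappa\ceq\Lambda^{-2},\qquad\mathbf n\ceq(-S_N(x_1),1)/\Lambda.
\]
We have $\ve_N\Lambda\to0$. So \eqref{eq_zyg} gives, uniformly in $x$ as $r\to0$,
\begin{equation}\label{eq_lin}
b(x+w)=\Lambda\big(\langle\mathbf n,w\rangle+o(\kappa r)\big)\qquad\text{for }|w|\le2r.
\end{equation}

\medskip
\emph{Step 2: Every $p=(x,y)\in\Gamma\times\R$ is a jump point.} We take $f(x',y')=x_2'-x_2$ and treat $B^+=B^+(p,r)$; the other side is symmetric.

For $w$ in the disc of center $(1-3\kappa/50)r\mathbf n$ and radius $\kappa r/50$, we have $w_2>0$, $|w|\le(1-\kappa/25)r$ and $b(x+w)\ge\Lambda r(1-\kappa/10)$. Moving straight to $x+w$ and then along $\pm X_3$, we find
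\[
|B^+|\ge c(\kappa r)^3\exp\Big(-\frac1{\Lambda r(1-\kappa/10)}\Big).
\]

Now let $(x+w',y')\in B^+\cap\{b\le0\}$. Since $w_2'>0$, we have $\langle\mathbf n,w'\rangle\ge-r\sqrt{1-\kappa}$. By \eqref{eq_lin}, $\langle\mathbf n,w'\rangle\le o(r)$. Hence $|\langle\mathbf n,w'\rangle|\le(1-\kappa/2)r$. Consider a subunit path from $p$ to this point, of duration less than $r$. Every point $x+w$ of its projection to $\R^2$ satisfies
\[
2|\langle\mathbf n,w\rangle|\le|w|+|w-w'|+|\langle\mathbf n,w'\rangle|\le(2-\kappa/2)r.
\]
Thus $|b|\le\Lambda r(1-\kappa/5)$ along the path. This bounds $|y'-y|$, and gives
\[
|B^+\cap\{b\le0\}|\le Cr^3\exp\Big(-\frac1{\Lambda r(1-\kappa/5)}\Big).
\]
The ratio of the two measures is at most $C\Lambda^6\exp(-1/(10\Lambda^3r))$. It tends to $0$, because $\Lambda^2\le C\log(1/r)$.

\medskip
\emph{Step 3: Unrectifiability.} Let $\mu$ be the image of Lebesgue measure under $(t,y)\mapsto(t,W(t),y)$. We show that $\mu$ vanishes on $C^1_X$-hypersurfaces and that $\mu\le C\hau^{-1}$. This will conclude the proof.

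Let $F$ be a local defining function of a $C^1_X$-hypersurface. By Lemma \ref{lem_calc}(iii), $F(\cdot,y)$ is of class $C^1$ and $X_3F=0$ on $\Gamma\times\R$. So, for each $y$, the zero set of $F(\cdot,y)$ is a $C^1$ curve near $\Gamma$. Let $A$ be the set of $t$ such that $(t,W(t))$ lies on this curve. By Sard's theorem, almost every $t\in A$ is a density point of $A$ at which the tangent to the curve is not vertical. At such a point, applying \eqref{eq_zyg} with $t+\tau\in A$ and $\tau$ comparable to $2^{-N}$ shows that $S_N(t)$ converges. A lacunary trigonometric series that converges on a set of positive measure has square summable coefficients \cite[Chapter V, \S6]{zyg}. Since $\sum\ve_k^2=\infty$, we get $|A|=0$. By Fubini's theorem, $\mu$ vanishes on the hypersurface.

Next let $B=B((x,y),r)$ be a small ball that meets $\Gamma\times\R$. Apply \eqref{eq_lin} at a point $x^0\in\Gamma$ with $|x-x^0|<r$, and put $\lambda(x')\ceq\langle\mathbf n,x'-x^0\rangle$. Along a planar curve of length less than $r$ from $x$ to $\Gamma$, we have $2|\lambda|\le r+|\lambda(x)|+o(r)$. On one of the two discs $D$ of center $x\pm\frac34r\mathbf n$ and radius $r/8$, we have $|\lambda|\ge|\lambda(x)|+\frac58r$. Hence $\phi\le C\min_D\phi$ along all these curves. It follows that
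\[
\mu(B)\le Cr^2\min_D\phi,\qquad|B|\ge cr^3\min_D\phi.
\]
So $\mu(B)\le C|B|/r$, and $\mu\le C\hau^{-1}$.
\end{proof}

The next example concerns the endpoint in Theorem \ref{teo_blow}(iii) and (iv). It uses a rough vertical curve of the kind discovered by Kozhevnikov \cite{koz}; we include the construction for completeness.

\begin{pro}\label{pro_heis}
In $\mathbb H^1$, where $Q=4$, there is a characteristic function $u$ such that $\Sigma_u^*\setminus\J_u$ is not $\sigma$-finite for $\hau^2$.
\end{pro}

\begin{proof}
Write $\mathbb H^1=\mathbb C\times\R$, with $(\zeta,y)(\zeta',y')=(\zeta+\zeta',y+y'+\im(\bar\zeta\zeta'))$. The distance of $(\zeta,y)$ from the identity is comparable to $|\zeta|+|y|^{1/2}$, and $\Delta_\gamma$ is the increment of $\zeta$ along $\gamma$. Define $P_N\ceq(\zeta_N,y_N)$ by
\[
\zeta_N(t)\ceq\sum_{k=1}^N2^{-k}e^{i4^kt},\qquad y_N(t)\ceq\int_0^t\big(\im(\bar\zeta_N\zeta_N')-N\big).
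\]
A direct computation gives
\[
P_{N-1}(t)^{-1}P_N(t)=\Big(2^{-N}e^{i4^Nt},\ \sum_{j=1}^{N-1}\frac{2^{j-N+1}}{4^N-4^j}\sin\big((4^N-4^j)t\big)\Big).
\]
Thus $P_N$ converges to a continuous curve $P=(\zeta,y)$, with $d(P_N(t),P(t))\le C2^{-N}$.

Let $4^{-N-1}<t'-t\le4^{-N}$. Since $|\zeta_N'|\le2^{N+1}$, the last coordinate of $P_N(t)^{-1}P_N(t')$ equals
\[
\int_t^{t'}\im\big((\bar\zeta_N(\tau)-\bar\zeta_N(t))\zeta_N'(\tau)\big)\,d\tau-N(t'-t)=-N(t'-t)+O(4^{-N}).
\]
For large $N$ we therefore have
\[
|\zeta(t')-\zeta(t)|\le C2^{-N},\qquad d(P(t),P(t'))\ge c\sqrt N\,2^{-N}.
\]
Hence $P$ is a homeomorphism from a short compact interval onto a set $K$, and on that interval both $|\zeta(t')-\zeta(t)|^2$ and $|t'-t|$ are $o(d(P(t),P(t'))^2)$, uniformly.

By the second estimate, the image of Lebesgue measure under $P$ vanishes on subsets of $K$ of finite $\hau^2$-measure. So $K$ is not $\sigma$-finite. By the first estimate and Theorem \ref{teo_whitney}, there is $F\in C^1_X(\mathbb H^1;\R^2)$ with $F=0$ and $XF=\operatorname{Id}$ on $K$. Let $u\ceq\mathbf 1_{\{F_1>0,\,F_2>0\}}$. By Lemma \ref{lem_calc}(iv), the blow-up of $u$ at every point of $K$ is the characteristic function of $\{\operatorname{Re}\zeta>0,\ \im\zeta>0\}$. Thus $k_u=2$ on $K$, and $K\subset\Sigma^*_u\setminus\J_u$.
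\end{proof}

Finally, the negligible set in Theorem \ref{teo_jump}(ii) cannot be removed, nor made of smaller dimension, even in the Euclidean plane.

\begin{pro}\label{pro_null}
There is a characteristic function $u$ on $\R^2$ such that $\J_u\setminus\bigcup_hS_h$ has Hausdorff dimension $1$ for every countable family of $C^1$ curves $S_h$.
\end{pro}

\begin{proof}
We use two classical results. First, there is an upper semicontinuous $b:[0,1]\to[0,1]$ such that $[0,1]$ is not a countable union of sets on which the restriction of $b$ is continuous \cite{an,cm}. Second, a function of Baire class one on $[0,1]$ agrees, on any prescribed Lebesgue null set, with the derivative of an everywhere differentiable function \cite{pl}.

Let $K$ be the compact null set of the numbers $t=\sum_it_i2^{-i}$, with $t_i\in\{0,1\}$ and $t_{j^2}=0$ for all $j\ge1$. Put $\beta(t)\ceq\sum_{j\ge1}t_{j^2+1}2^{-j}$. Let $\pi(t)$ be obtained from $t$ by setting all the digits $t_{j^2+1}$ equal to zero. The set $\pi(K)$ has dimension $1$, since the prescribed digits have density zero. If $t,t'\in K$ first differ in the $i$-th digit, then $|t-t'|\ge2^{-(\sqrt i+1)^2}$ and $|\pi(t)-\pi(t')|\le2^{1-i}$. So $\pi$ is H\"older continuous with every exponent less than $1$.

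The function $b\circ\beta$, extended by zero outside $K$, is upper semicontinuous. Choose a differentiable $W:\R\to\R$ with $W'=b\circ\beta$ on $K$, and let $u$ be the characteristic function of its epigraph. Then $\J_u$ is the graph of $W$.

Let $A_h\ceq\{t\in K:(t,W(t))\in S_h\}$. At every nonisolated point $t$ of $A_h$, the vector $(1,W'(t))$ is tangent to $S_h$. Hence the restriction of $b\circ\beta$ to $A_h$ is continuous after countably many points are removed. On each fibre of $\pi$, the map $\beta$ is onto $[0,1]$ and has a continuous inverse on the nondyadic numbers. By the choice of $b$, no fibre is covered by the sets $A_h$. Therefore $\pi$ maps $K\setminus\bigcup_hA_h$ onto $\pi(K)$, and $K\setminus\bigcup_hA_h$ has dimension $1$. The same is then true of $\J_u\setminus\bigcup_hS_h$, which has dimension at most $1$ by Theorem \ref{teo_jump}(i).
\end{proof}

\begin{thebibliography}{99}

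\bibitem{an} S. I. Adyan and P. S. Novikov, \emph{On a semicontinuous function} (Russian), Moskov. Gos. Ped. Inst. Uch. Zap. 138 (1958), 3--10.

\bibitem{amb} L. Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. 10 (2002), 111--128.

\bibitem{afp} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{bel} A. Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem{cm} J. Cicho\'n and M. Morayne, \emph{Universal functions and generalized classes of functions}, Proc. Amer. Math. Soc. 102 (1988), 83--89.

\bibitem{demasi} L. De Masi, \emph{Stratification of the single blow-up set for Radon measures}, arXiv:2512.20498.

\bibitem{delnin} G. Del Nin, \emph{Rectifiability of the jump set of locally integrable functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021); arXiv:2001.04675.

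\bibitem{dm} M. Di Marco, \emph{Whitney extension theorem and intrinsic rectifiability of jump sets in Carnot-Carath\'eodory spaces}, arXiv:2609.10471.

\bibitem{dv} S. Don and D. Vittone, \emph{Fine properties of functions with bounded variation in Carnot-Carath\'eodory spaces}, J. Math. Anal. Appl. 479 (2019), 482--530.

\bibitem{fs} A. Fathi and A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton-Jacobi equation}, Invent. Math. 155 (2004), 363--388.

\bibitem{fssc96} B. Franchi, R. Serapioni and F. Serra Cassano, \emph{Meyers-Serrin type theorems and relaxation of variational integrals depending on vector fields}, Houston J. Math. 22 (1996), 859--890.

\bibitem{fssc01} B. Franchi, R. Serapioni and F. Serra Cassano, \emph{Rectifiability and perimeter in the Heisenberg group}, Math. Ann. 321 (2001), 479--531.

\bibitem{fssc03} B. Franchi, R. Serapioni and F. Serra Cassano, \emph{On the structure of finite perimeter sets in step 2 Carnot groups}, J. Geom. Anal. 13 (2003), 421--466.

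\bibitem{gn} N. Garofalo and D.-M. Nhieu, \emph{Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot-Carath\'eodory spaces}, J. Anal. Math. 74 (1998), 67--97.

\bibitem{jean} F. Jean, \emph{Control of nonholonomic systems: from sub-Riemannian geometry to motion planning}, Springer, 2014.

\bibitem{kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{koz} A. Kozhevnikov, \emph{Roughness of level sets of differentiable maps on Heisenberg group}, arXiv:1110.3634.

\bibitem{mattila} P. Mattila, \emph{Measures with unique tangent measures in metric groups}, Math. Scand. 97 (2005), 298--308.

\bibitem{nsw} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985), 103--147.

\bibitem{pl} G. Petruska and M. Laczkovich, \emph{Baire 1 functions, approximately continuous functions and derivatives}, Acta Math. Acad. Sci. Hungar. 25 (1974), 189--212.

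\bibitem{rs} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.

\bibitem{verz} S. Verzellesi, \emph{Blow-ups and rectifiability of sets of finite perimeter in Carnot groups}, arXiv:2612.39469.

\bibitem{vp} S. K. Vodop'yanov and I. M. Pupyshev, \emph{Whitney-type theorems on the extension of functions on Carnot groups}, Siberian Math. J. 47 (2006), 601--620.

\bibitem{zyg} A. Zygmund, \emph{Trigonometric series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
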